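\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\overline K}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Augmented cobordism for all gradings and rings]{Augmented Legendrian cobordism in $J^1S^1$ for all gradings and coefficient rings}
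\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Legendrian links in $J^1S^1$ with $\rho$-graded Morse complex families up to cobordism, over every field and for every $\rho\geq0$. This removes the hypotheses from a theorem of Pan and Rutherford. One new invariant is needed, a determinant over the dual numbers, and it proves their conjecture that the ungraded augmented unknots are pairwise non-cobordant. Over any commutative ring we reduce the classification to the chain level monodromy and two abelian groups, which we compute, up to an extension, for all regular rings. For $\rho\neq1$, monodromy and spin are complete invariants over $\Z$ and over $\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide when two augmented Legendrian links in $J^1S^1$ are cobordant. Here an {\it augmented Legendrian} is a Legendrian $\Lambda$ together with a {\it Morse complex family} (MCF) $\mathcal C$. This is a family of $\Z/\rho$-graded complexes, generated by the sheets of $\Lambda$, which changes as the Morse complexes of a generating family do \cite{Hen,PR}. Over $\F_2$ the problem is equivalent to the cobordism problem for augmentations of the Legendrian contact homology DGA \cite[Theorem 3.5]{PR}.

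Pan and Rutherford \cite[Theorem 1.2]{PR} solved it over a field $\F$ in two cases: $\operatorname{char}\F=2$ with $\rho\neq1$, and $\operatorname{char}\F\neq2$ with $\rho$ even. Their invariants are the fiber cohomology, its monodromy, and a spin number. For $\rho=1$ in characteristic $2$ they also treated nonzero fiber cohomology, and they reduced the remaining case to the unknots $U_b$ that carry one handleslide with coefficient $b\in\F$. They conjectured that no two of these are cobordant \cite[Remark 6.2]{PR}; see also \cite[Conjecture 1.3]{PR2}.

Our first result has no hypothesis on $\F$ or $\rho$. In Section \ref{sec:inv} we extend the spin number $\xi\in\Z/2$ to odd $\rho$, and we introduce an invariant $\tau$ for $\rho=1$. An acyclic ungraded complex is a free module over $\F[\epsilon]/(\epsilon^2)$, with $\epsilon$ acting as the differential. The holonomy of its determinant line around $S^1$ is a unit $u(1+\epsilon\tau)$, with $u\in\F^*$ and $\tau\in\F$.

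\begin{theorem}\label{thm:field}
For any field $\F$ and any $\rho\geq0$, the following form a complete set of cobordism invariants for $\rho$-graded augmented Legendrians in $J^1S^1$ over $\F$:
\begin{itemize}
\item the spin number $\xi\in\Z/2$, if $\operatorname{char}\F\neq2$;
\item the graded dimension $\mathbf n$ of the fiber cohomology;
\item the conjugacy class of the monodromy in $GL(\mathbf n,\F)$;
\item the element $\tau\in\F$, if $\rho=1$ and $\mathbf n=0$.
\end{itemize}
Every combination of values occurs. Moreover, $\tau(U_b)=b$.
\end{theorem}

The proof in \cite{PR} uses Barannikov normal forms and division by handleslide coefficients, so it needs a field. Our method applies to a commutative ring $R$. The monodromy must then be kept at the chain level. The {\it monodromy pair} $(C,f)$ consists of the complex $C$ over a point of $S^1$ and the continuation map $f:C\to C$ around $S^1$. Two pairs are {\it equivalent} if a homotopy equivalence of the complexes intertwines the maps up to homotopy. Put
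\[
\K_0=K_0(R)/\Z,\qquad \K_1=K_1(R)/R^*,\qquad \K_2=K_2(R)/\{R^*,R^*\},
\]
where $\{R^*,R^*\}$ is generated by the Steinberg symbols. We call $R$ {\it regular} if it is Noetherian and its finitely generated modules have finite projective dimension.

\begin{theorem}\label{thm:ring}
Let $R$ be regular with $\K_0=\K_1=\K_2=0$.
\begin{enumerate}
\item For $\rho\neq1$, the equivalence class of the monodromy pair and the spin number (if $2\neq0$ in $R$) are complete cobordism invariants in $J^1S^1$, and they take arbitrary values.
\item For $\rho=1$ and $R$ a principal ideal domain the same holds, except when $H^*(C)$ is a torsion module. In that case one must add $\tau$, computed over the fraction field. For fixed monodromy pair and spin number, its values form one coset of $R$.
\end{enumerate}
\end{theorem}

\noindent The hypothesis holds for $\Z$ and for regular local rings, and it passes from $R$ to $R[t]$ and $R[t^{\pm1}]$; see \cite[Chapters III and V]{We}.

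Both theorems follow from a result about tangles. Let $\Sp=\Z/2$ if $2\ne0$ in $R$, and $\Sp=0$ otherwise. Write $G(C)$ for the group of homotopy classes of self homotopy equivalences of $C$. Two abelian groups depending only on $R$ and $\rho$ appear. The group $\Omega_0$ consists of cobordism classes of contractible complexes over a point, and $\Sp\times\Omega_1$ is the cobordism group of augmented links in $J^1\R$.

\begin{theorem}\label{thm:tangle}
Let $R$ be any nonzero commutative ring and let $\rho\ge0$.
\begin{enumerate}
\item The cobordism group of augmented tangles in $J^1[0,1]$ with the complex $C$ at both ends is $\Sp\times\T(C)$, where $\T(C)$ lies in an exact sequence
\[
H^{-1}\End(C)\xrightarrow{\ \partial\ }\Omega_1\longrightarrow\T(C)\longrightarrow G(C)\xrightarrow{\ \omega\ }\Omega_0
\]
and the image of $\Omega_1$ is central.
\item Suppose that $\rho=0$ or that $R$ is regular. Then $\Omega_0=W_1$, while $\Omega_1=W_2$ for $\rho\neq1$ and $\Omega_1=W_2\oplus R$ for $\rho=1$. Here $W_i=\K_i$ if $\rho=0$, and otherwise there are exact sequences
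\begin{align*}
0\to\K_i\to W_i\to\K_{i-1}\to0&\qquad(\rho\text{ even}),\\
0\to\K_i/2\to W_i\to\{x\in\K_{i-1}:2x=0\}\to0&\qquad(\rho\text{ odd}).
\end{align*}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:S1} deduces the classification in $J^1S^1$ over every ring. It shows that, for regular $R$ and even $\rho>0$, the vanishing of the three groups $\K_i$ is also necessary for Theorem \ref{thm:ring}(1). Example \ref{ex:Z4} shows that Theorem \ref{thm:tangle}(2) is false without regularity. For singular rings and $\rho>0$ we do not compute $\Omega_0$ and $\Omega_1$. As in \cite{PR}, we translate from MCFs to augmentations of the DGA only over $\F_2$.

That handleslides define elements of $K_2$ goes back to Hatcher and Wagoner \cite{HW}. For $\rho=0$ the values of $\Omega_0$ and $\Omega_1$ are the ones to be expected from their work and from that of Igusa and Klein on families of acyclic $\Z$-graded complexes \cite{Ig}. Legendrian invariants from this circle of ideas appear in \cite{EG,AGI,AGIS}. Our concern is with nontrivial fibers and with periodic gradings, where there is no lowest degree from which to trade handles. We replace handle trading by d\'evissage, applied to a $2$-complex of flags. Its cells correspond to the vertices of the weaves of Casals and Zaslow \cite{CZ}. For $R^2$ with zero differential, its relation to $K_2$ modulo symbols is due to Hutchinson \cite{Hu}. Flags in differential modules are studied in \cite{ABI,St}.

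Section \ref{sec:MCF} recalls the moves for MCFs. Section \ref{sec:con} turns them into an algebraic description of cobordism, and Section \ref{sec:inv} defines the invariants; the conjecture is proved at that point. Sections \ref{sec:01} and \ref{sec:R} prove the two parts of Theorem \ref{thm:tangle}. Section \ref{sec:S1} proves Theorems \ref{thm:field} and \ref{thm:ring}, and Section \ref{sec:app} gives an application to Lagrangian fillings and two examples.

\section{Morse complex families over $R$}\label{sec:MCF}

We use the definitions of MCFs and cobordisms from \cite[Sections 2 and 3.1]{PR}, which are made over any commutative ring. Numbering in \cite{PR,PR2} refers to the arXiv versions. Fix $R\ne0$ and $\rho\geq 0$, and write $E_{k,l}$ for the matrix units.

\subsection{Complexes}
A {\bf complex} is a finitely generated $\Z/\rho$-graded $R$-module with a differential $d$ of degree $1$. It is {\bf based} if it has an ordered homogeneous basis in which $d$ is strictly upper triangular. The shift $C[1]$ has differential $-d$. The cone of $f:C\to C'$ is $\Cone(f)=C'\oplus C[1]$, based in this order, and we put $cC=\Cone(1_C)$.

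An {\bf elementary pair} is a based complex with basis $(dq,q)$. An {\bf elementary complex} is a finite direct sum of such pairs; the letters $E,E',\dots$ denote elementary complexes. The chain maps from and to an elementary pair are
\begin{equation}\label{eq:ab}
\beta_v:q\mapsto v,\ dq\mapsto dv,\qquad\qquad \alpha_\phi:x\mapsto\phi(x)\,dq+\phi(dx)\,q,
\end{equation}
for homogeneous vectors $v$ and functionals $\phi$ of the appropriate degrees.

Suppose an initial segment of the basis of $C$ spans $A$, and that $A$ or $C/A$ is contractible. Then the off-diagonal block of $d$ is null-homotopic, so there is an upper triangular chain isomorphism
\begin{equation}\label{eq:split}
C\cong A\oplus C/A,\quad\text{equal to the identity on }A.
\end{equation}

\subsection{Tangles and moves}
An augmented tangle in $J^1[0,1]$ is a sequence of based complexes, in which the basis lists the sheets from top to bottom. Consecutive complexes are related by one of the following chain maps.
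\begin{itemize}
\item A handleslide gives $1+bE_{k,l}$ with $k<l$.
\item A homology basepoint multiplies one generator by a unit. A spin basepoint, allowed only if $2\neq0$, multiplies it by $-1$.
\item A crossing $\sigma_k$ gives the transposition matrix $Q_k$ of $(k\ k+1)$.
\item A left cusp is the inclusion that adds an elementary pair as a direct summand in adjacent positions. A right cusp is the corresponding projection.
\end{itemize}
The composite is the {\bf continuation map}. It is a homotopy equivalence.

By \cite[Propositions 4.1 and 4.2]{PR}, cobordism of links and tangles is generated by the local moves below, and these preserve the homotopy class of the continuation map. We keep the labels of \cite{PR}.
\begin{itemize}
\item (E1), (E2), (E4)--(E6), (F1), (F2), (F4) are the standard relations among elementary upper triangular and diagonal matrices. Spin basepoints cancel only against each other.
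\item (E3), (F3), (R0) slide handleslides, basepoints, crossings and cusps past crossings and cusps. A handleslide cannot pass a crossing of its own two sheets or a cusp on one of them. A basepoint can go around a cusp, and its unit is then inverted.
\item (R2), (R3) are the usual Reidemeister moves, and (C3) cancels $\sigma_k\sigma_k$.
\item (C1), (C2) cancel a left cusp against the matching right cusp, in either order.
\item (E7) erases the handleslides that make up $1+dK+Kd$, where $K=cE_{k,l}$ has degree $-1$ and $k<l$.
\item (R1) replaces a spin basepoint on a sheet $S$ (nothing, if $2=0$) by a left cusp, a piece with handleslides and one crossing, and a right cusp.
\end{itemize}
The middle piece in (R1) has continuation map $\Delta(1+\psi)$, where $\Delta$ negates $S$. In the upward move the order of the sheets is $dq,q,S$, the last two cross, and $\psi=\beta_{-S}$. In the downward move the order is $S,dq,q$, the first two cross, and $\psi=\alpha_{S^*}$. Both formulas come from multiplying the matrices in \cite[Figure 6]{PR}; the first is also computed in the proof of \cite[Proposition 4.1]{PR}.

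We use two consequences of the moves. First, a product of handleslides can be put in a normal form determined by its matrix, with one handleslide for each nonzero off-diagonal entry \cite[Proposition 4.8]{PR}. Second, there is the $D_4^-$ move \cite[Proposition 4.6]{PR}. It replaces two crossings $\sigma_k$, separated by a $(k,k+1)$-handleslide with unit coefficient, by one crossing with handleslides and basepoints on the same two sheets. The continuation map does not change.

\subsection{The cobordism groupoid}
Based complexes and cobordism classes of tangles form a groupoid $\T^{sp}$, since each piece above is inverted by its reflection. Stacking tangles gives a monoidal structure $\oplus$. It is symmetric, because a direct summand passes across any piece by (E3), (F3), (R0), (R2), (R3) and (C3).

A {\bf dot} is a spin basepoint next to a homology basepoint with coefficient $-1$ on the same sheet. Let $\T$ be the quotient of $\T^{sp}$ in which dots may be erased, and let $\T(C)$ be the automorphism group of $C$ in $\T$. We call automorphisms {\bf loops}. Define
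\[
\Omega_1=\T(0),\qquad\Omega_0=\{\text{contractible based complexes}\}/\text{isomorphism in }\T .
\]
Both are commutative under $\oplus$. The homomorphism $\Omega_1\to\T(C)$, $\delta\mapsto1_C\oplus\delta$, has central image.

\section{Constructions of cobordisms}\label{sec:con}

\subsection{Flags and braids}
An ordering of a homogeneous basis of a complex $C$ is {\bf admissible} if it makes $d$ strictly upper triangular. The spans of its initial segments then form a {\bf flag} $F$. Let $\E$ be the category of complexes that admit a flag, and $\E_0\subset\E$ the subcategory where $d=0$. Both are exact categories, with the sequences that are exact as modules.

For $C\in\E$ we define a $2$-complex $V(C)$ whose vertices are the flags. Two flags span an edge, of type $k$, if they come from admissible orderings of one basis that differ by $(k\ k+1)$. We attach $2$-cells along
\begin{itemize}
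\item[(V1)] all closed paths through admissible orderings of a single basis;
\item[(V2)] all triangles with three edges of the same type.
\end{itemize}
A {\bf braid} $(C,F)\to(C',F')$ consists of a chain isomorphism $g$, called its continuation map, and a homotopy class of paths from $gF$ to $F'$ in $V(C')$. Braids form a groupoid $\B$. If $gF=F'$, the constant path gives a braid $[g]$. A crossing is a braid whose path is one edge.

\begin{lemma}\label{lem:pres}
On based complexes, $\B$ is generated by the crossings and the braids $[g]$ with $g$ upper triangular. The following relations, imposed whenever they are defined, are complete.
\begin{enumerate}
\item $[g][h]=[gh]$.
\item $\sigma_k[g]=[Q_kgQ_k]\sigma_k$ if $g_{k,k+1}=0$.
\item The Coxeter relations among the $\sigma_k$.
\item $\sigma_k[1+rE_{k,k+1}]\sigma_k=[b]\sigma_k[b']$ for $r\in R^*$, where $b,b'$ are upper triangular, involve only positions $k,k+1$, and make the matrix identity true.
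\end{enumerate}
Consequently, there is a functor $\B\to\T$ compatible with continuation maps.
\end{lemma}

\begin{proof}
The relations hold in $\B$, the last by (V2). Conversely, a path gives a word in the generators once we choose, for each edge, a basis as in the definition of an edge. Two choices differ by an upper triangular matrix with vanishing $(k,k+1)$ entry, so (1) and (2) make the choice irrelevant. Backtracking is removed by (3).

By Tits' theorem \cite[Theorem 3.3.1]{BB}, a word that is trivial in the symmetric group can be emptied by braid moves and deletions of squares. These operations never leave the admissible orderings, so (3) accounts for (V1). A cell (V2) consists of three pairwise complementary homogeneous lines in a rank two subquotient. They have the form $\langle x\rangle,\langle y\rangle,\langle x+y\rangle$ with $|x|=|y|$, so (4) accounts for (V2).

In $\T$, relations (1) and (2) follow from the normal form for handleslides and the basepoint and sliding moves. Relation (3) is (C3), (R0), (R3), and (4) is the $D_4^-$ move.
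\end{proof}

\subsection{Operations on braids}
Given an exact sequence $A\to C\to D$ in $\E$, flags of $A$ and $D$ concatenate to a flag $F_A*F_D$ of $C$. This operation is associative and carries cells of either factor to cells. An edge of $V(A)$ and an edge of $V(D)$ span a square of type (V1), so paths in the two factors commute.

In particular, let $\tilde g:C\to C'$ be an isomorphism of two extensions of $D$ that induces the identity on $D$. A braid $A\to A'$ with continuation map $\tilde g|_A$ then has an {\bf extension} with continuation map $\tilde g$, given by $p\mapsto p*F_D$ on paths. Extension respects composition.

The admissible orderings of a basis are the linear extensions of a partial order. Any two are connected by adjacent transpositions, and by (V1) the resulting braid is canonical. {\it We suppress these reorderings from the notation.} A direct summand with a constant flag may be placed at any level without changing a braid; check this edge by edge with (V1). Thus $\B$ is symmetric monoidal under $\oplus$.

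If an automorphism $g$ is upper triangular in some admissible ordering, we get a braid $[g]$. It does not depend on the ordering, because the orderings that make both $d$ and $g$ triangular are again the linear extensions of a partial order. We have $[g][h]=[gh]$ whenever one ordering serves for both.

For a chain map $\alpha:A\to B$ let $e(\alpha)=[1+\alpha]$, an automorphism of $A\oplus B$. We write $e_{ij}(\alpha)$ when $\alpha$ maps the $j$th summand of a sum to the $i$th. These braids satisfy the Steinberg relations, since the terms of each relation are simultaneously triangular.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item If $\gamma:A\to A'$ and $\delta:B\to B'$ are braids with continuation maps $g$ and $h$, then $(\gamma\oplus\delta)\,e(\alpha)=e(h\alpha g^{-1})\,(\gamma\oplus\delta)$.
\item On $A\oplus A$, the braid $w=e_{12}(-1)e_{21}(1)e_{12}(-1)$ equals $s\circ[1\oplus-1]$, where $s$ is the symmetry.
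\item Let $\gamma$ be an automorphism of $A\oplus D$ with continuation map $1_A\oplus h$. On $A\oplus D\oplus A$, the copies of $\gamma$ that use the first and the second $A$ are equal.
\item For flags $F,F'$ of $A$, a path in $V(A\oplus A)$ joins $F\oplus F'$ to $F'\oplus F$.
\item There is a braid from $cA$ to an elementary complex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $1+\alpha$ fixes every flag of the form $F_B*F_A$.

(2) Use the ordering $S_1,S_1',S_2,S_2',\dots$. The paths of both sides are $*$-products of paths in the subquotients $\langle S_j,S_j'\rangle$. For $w$ the path is $\langle S'_j\rangle,\langle S'_j-S_j\rangle,\langle S_j\rangle$. For the other side it is the edge from $\langle S'_j\rangle$ to $\langle S_j\rangle$. Apply (V2).

(3) By (1), $\gamma\oplus1_A$ commutes with $e_{13}(\pm1)$ and $e_{31}(\pm1)$. It also commutes with $[-1]$ on the last summand. By (2) it commutes with the exchange of the two copies of $A$.

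(4) Form $e_{12}(-1)e_{21}(1)e_{12}(-1)$ on $(A,F)\oplus(A,F')$. Its path joins a reordering of $F'\oplus F$ to $F\oplus F'$.

(5) Interleave the bases of $A$ and $A[1]$, and apply \eqref{eq:split} repeatedly.
\end{proof}

For contractible $P$ we have $P\oplus P[1]\cong cP\cong0$ in $\T$. Hence $\Omega_0$ is a group.

\subsection{Removing cusps}
Let $\iota:C\to C\oplus E$ be the tangle that creates $E$ by left cusps. An automorphism of $C\oplus E$ in $\B$ is {\bf null} if it is a product of braids of two kinds:
\begin{itemize}
\item $e(\alpha)$, where $\alpha$ is a chain map, in either direction, between one pair of $E$ and the sum of $C$ with the other pairs;
\item $[u]$, the multiplication of one pair of $E$ by $u\in R^*$.
\end{itemize}
By Lemma \ref{lem:ops}(2), permutations of pairs of equal degree are null.

\begin{proposition}\label{prop:main}
\begin{enumerate}
\item Every morphism $C\to C'$ in $\T$ equals $\iota^{-1}\gamma\iota$ for a braid $\gamma:C\oplus E\to C'\oplus E'$. If $C=C'$ one may take $E=E'$.
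\item A loop $\iota^{-1}\gamma\iota$ is trivial if and only if $\gamma\oplus1_{E''}$ is null for some $E''$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1.} We construct a groupoid $\T'$ for which the statement holds.

Its morphisms $C\to C'$ are the braids $C\oplus E\to C'\oplus E'$, up to adding identity pairs, relabeling pairs, and composing with null braids at either end. The composite of $\gamma$ with $\delta:C'\oplus E''\to C''\oplus E'''$ is $(\delta\oplus1_{E'})(\gamma\oplus1_{E''})$. This is well defined by Lemma \ref{lem:ops}(1), and it is associative.

If $E'=E''$, the composite is equivalent to $\delta\gamma$. [The two differ by the exchange of two copies of $E'$, inserted between $\gamma$ and $\delta$. By Lemma \ref{lem:ops}(2) this is a product of null generators belonging to the added copy. Lemma \ref{lem:ops}(1) moves them past $\gamma$.] Hence $\T'$ is a groupoid. If $C\oplus E\cong C\oplus E'$, then $E\cong E'$, as one sees by comparing the ranks of $d$ in each degree over a residue field. So (1) and (2) hold in $\T'$.

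\smallskip
{\bf Step 2.} The rule $\gamma\mapsto\iota^{-1}\gamma\iota$ defines a functor $\T'\to\T$.

We must show that $n\iota=\iota$ for each null generator $n$. For $[u]$, move one basepoint around the cusp and cancel it against the other. For $e(\beta_v)$, put the pair at the bottom. Then $\beta_v=dK+Kd$, where $K(dq)=v$ and $K$ kills the other generators. For $e(\alpha_\phi)$, put the pair at the top and use $K(x)=\phi(x)q$. In both cases $K$ is strictly upper triangular, and one move (E7) for each entry of $K$ erases the braid.

\smallskip
{\bf Step 3.} There is an inverse functor.

Send handleslides, basepoints and crossings to their braids. Send a left cusp $C\to C'$ to the reordering $C\oplus E\to C'$, and a right cusp to its inverse. We check the moves. Those without cusps, other than (E7), hold in $\B$. Moves (C1) and (C2) hold by construction. Taking a basepoint around a cusp changes the braid by some $[u]$. In the other sliding moves and in (R2), the two sides give the same braid.

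For (E7), take a new pair and let $\beta=\beta_{cS_k}$ and $\alpha=\alpha_{S_l^*}$. Then $\beta\alpha=dK+Kd$, and $\alpha\beta=0$ because $k<l$. If the pair is placed just below $S_k$, both maps are triangular. So $[1+dK+Kd]$ is the commutator of $e(\beta)$ and $e(\alpha)$, and it is null.

For (R1), let $\gamma$ be the middle piece. The braids $[\Delta]\gamma$ and $e(\psi)$ have the same continuation map. The path of the first is one edge. The path of the second is two edges of the same type, because $\psi$ is triangular in the order $dq,S,q$. By (V2) they are equal, so $\gamma$ is equivalent to $[\Delta]$.

The two functors are mutually inverse on generators.
\end{proof}

\section{Cobordism invariants}\label{sec:inv}

\subsection{The spin number}
Suppose $2\neq0$. Orient $\Lambda\subset J^1S^1$ arbitrarily and set, modulo $2$,
\[
\xi(\Lambda,\mathcal C)=\#(\text{spin basepoints})+\#(\text{components})+\#(\text{downward cusps}).
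\]
Each component has an even number of cusps, so the orientation does not matter. The formula of \cite{PR} counts right cusps instead. The difference is the rotation number, which vanishes in their setting \cite[Section 7]{PR}.

\begin{proposition}\label{prop:spin}
The number $\xi$ is a cobordism invariant for every $\rho$. Cobordism classes in $J^1S^1$ correspond bijectively to pairs consisting of an element $\xi\in\Sp$ and a conjugacy class of loops in $\T$. The automorphism group of $C$ in $\T^{sp}$ is $\Sp\times\T(C)$.
\end{proposition}

\begin{proof}
Only (R1), (C1) and (C2) need attention. Move (R1) trades a spin basepoint for one upward and one downward cusp. Move (C1) adds a component and a downward cusp.

Move (C2) pinches two sheets. If they can be oriented oppositely, it adds one downward cusp and changes the number of components by one. Otherwise they are parallel and lie on one component. Then the number of components stays the same, and the two new cusps have the same direction. One arc is reversed, and it has an even number of cusps because it starts and ends in the same horizontal direction. So $\xi$ is invariant.

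Cutting $S^1$ identifies cobordism classes with conjugacy classes of loops in $\T^{sp}$. Indeed, moving the cut conjugates the loop, and each move avoids some cut.

It remains to understand dots. Let $O_j$ be the unknot with one dot whose lower sheet has degree $j$. A dot slides along $\Lambda$ without changing any coefficient. Given a dot on a sheet of degree $j$, create an upward swallowtail beside it by (F1) and (R1). Slide the dot to the new left cusp and pinch it off by (C2). Move the resulting unknot to the bottom and undo the swallowtail. This shows that inserting the dot is the same as stacking with $O_j$.

Applied to the upper sheet of an unknot, this gives $O_j=O_{j+1}=:O$. Two dots cancel, so $O\oplus O$ is trivial, while $\xi(O)=1$. This proves the bijection.

Finally, $\xi(\text{closure})+\operatorname{rank}C$ is a homomorphism on loops at $C$ that detects $O$. [By Proposition \ref{prop:main} it suffices to treat tangles without cusps. There it is the number of spin basepoints plus the parity of the permutation.]
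\end{proof}

\subsection{The invariant $\tau$}
Let $\rho=1$ and let $C$ be contractible. Then $C$ is a projective module over $R[\epsilon]/(\epsilon^2)$, with $\epsilon=d$. Write a loop $T$ at $C$ as $\iota^{-1}\gamma\iota$, and let $g$ be the continuation map of $\gamma$. Define $\tau(T)\in R$ by
\[
{\det}_{R[\epsilon]}(g)=u\,(1+\epsilon\,\tau(T)),\qquad u\in R^*.
\]

\begin{proposition}\label{prop:tau}
The map $\tau:\T(C)\to R$ is a well defined homomorphism, invariant under conjugation in $\T$, and $\tau(U_b)=b$. Over any commutative ring, the $U_b$ are therefore pairwise non-cobordant in $J^1\R$ and in $J^1S^1$.
\end{proposition}

\begin{proof}
The null generators $e(\alpha)$ and $[u]$ have determinants $1$ and $u$. So $\tau$ is well defined by Proposition \ref{prop:main}. Conjugating $T$ conjugates a stabilization of $g$ by a chain isomorphism. For $U_b$ we have $g(q)=q+b\,dq=(1+\epsilon b)q$.
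\end{proof}

Since $b\mapsto U_b$ is additive, $\Omega_1=\ker\tau\oplus R$ when $\rho=1$.

\subsection{Steinberg words}
Let $\widetilde G=(St(R)/\{R^*,R^*\})\rtimes R^*$, where $u\in R^*$ acts through $\operatorname{diag}(u,1,1,\dots)$. There is an exact sequence
\[
1\to\K_2\to\widetilde G\to GL(R)\to\K_1\to1
\]
with $\K_2$ central. We use the following facts from \cite[\S9]{Mi}. The subgroup of $St(R)$ generated by the $x_{ij}(a)$ with $i<j$ injects into $GL(R)$. The subgroup generated by the $w_{ij}(u)$ maps onto the monomial matrices of determinant one, with kernel $\{R^*,R^*\}$. It conjugates the $x_{ij}(a)$ as it does the elementary matrices. Hence the upper triangular group and the monomial group have standard lifts to $\widetilde G$.

For a group $A$ write $A^{(\rho)}=\bigoplus_{\Z/\rho}A$, and let $t$ be the shift of the summands by one. A graded isomorphism $g$ of based modules has a class $|g|\in\K_1^{(\rho)}$.

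\begin{lemma}\label{lem:st}
The standard lifts, taken in each degree, define a functor $\st$ from braids of based complexes to $\widetilde G^{(\rho)}$. It lifts the continuation map; in particular $|g|=0$ for the continuation map of a braid. It restricts to an isomorphism from the direct limit, under stabilization, of the groups $\operatorname{Aut}_\B(Y)$ with $Y\in\E_0$.
\end{lemma}

\begin{proof}
A crossing of sheets of different degrees is sent to $1$. Relations (1)--(3) of Lemma \ref{lem:pres} follow from the facts above. Relation (4) follows from $x_{21}(r)=x_{12}(r^{-1})w_{12}(-r^{-1})x_{12}(r^{-1})$.

When $d=0$, define an inverse by sending $x_{ij}(a)$ to $e_{ij}(a)$ and $R^*$ to diagonal braids. By Lemma \ref{lem:ops}(1) and (2), $w_{ij}(u)$ goes to a transposition times a diagonal braid. Such products generate a copy of the monomial group, so the symbols are killed. The image contains all triangular braids and transpositions, so the map is onto. Following it by $\st$ gives the identity.
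\end{proof}

\section{Computation of cobordism classes in $J^1[0,1]$}\label{sec:01}

In this section $R$ is arbitrary. Theorem \ref{thm:tangle}(1) is the combination of Proposition \ref{prop:spin} with the three propositions below.

For a homotopy equivalence $f:C\to C'$ of based complexes, set $\omega(f)=[\Cone(f)]\in\Omega_0$. This is modeled on Whitehead torsion. Homotopic maps have triangularly isomorphic cones, so they have the same $\omega$.

\begin{proposition}\label{prop:omega}
We have $\omega(gf)=\omega(g)+\omega(f)$. The homotopy class of $f$ comes from a morphism of $\T$ if and only if $\omega(f)=0$.
\end{proposition}

\begin{proof}
Composing $f$ with the continuation map of a braid does not change $\omega$, since a path in $V(C)$ or $V(C')$ gives one in $V(\Cone(f))$. By \eqref{eq:split}, the map $\left(\begin{smallmatrix}g&0\\-1&f\end{smallmatrix}\right)$ has torsion $\omega(g)+\omega(f)$. Two block elementary operations turn it into $\left(\begin{smallmatrix}0&gf\\-1&0\end{smallmatrix}\right)$. This proves additivity. Moreover, $\omega$ vanishes on braids and on $\iota$, hence on all continuation maps.

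Conversely, let $Z$ be the cone of $(-1,f):C\to C\oplus C'$. Applying \eqref{eq:split} to $C\subset Z$ and to $C'\subset Z$ gives braids
\[
C\oplus\Cone(f)\cong Z\cong C'\oplus\Cone(-1_C).
\]
If $\omega(f)=0$, we obtain a morphism $C\to C'$ in $\T$. Its continuation map is homotopic to $f$, because the inclusion $C\to Z$ is homotopic to the composite of $f$ with the inclusion $C'\to Z$.
\end{proof}

\begin{proposition}\label{prop:kernel}
A loop at $C$ whose continuation map is homotopic to the identity lies in the image of $\Omega_1$.
\end{proposition}

\begin{proof}
Represent the loop by a braid $\gamma$ on $M=C\oplus E$, with continuation map $g\simeq1$. A null-homotopic map factors through $cM$. So $g=1+\beta\alpha$ for chain maps $\alpha:M\to E'$ and $\beta:E'\to M$.

The null braid $e(\beta)e(\alpha)$ has matrix $\left(\begin{smallmatrix}g&\beta\\\alpha&1\end{smallmatrix}\right)$. Since $g$ is invertible, two more null braids clear the off-diagonal blocks. After dividing by this product, we may assume that $\gamma$ acts on $M\oplus E'$ with continuation map $1_M\oplus h$.

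By Lemma \ref{lem:ops}(3), $\gamma\oplus1_M=1_M\oplus\gamma$ on $M\oplus E'\oplus M$. Extend both sides along the inclusion of the last summand in $cM$, using the map $1\oplus h\oplus1_{cM}$. We get $\gamma\oplus1_{cM}=1_M\oplus\gamma^+$ for a braid $\gamma^+$ on $E'\oplus cM$. This complex is isomorphic to $0$ in $\T$, so $\gamma^+$ represents an element of $\Omega_1$.
\end{proof}

A cycle of degree $-1$ in $\End(C)$ is a chain map $\nu:C[1]\to C$. Let $j:C\to cC$ and $\pi:cC\to C[1]$ be the inclusion and the projection, and define
\[
\partial\nu=[1+j\nu\pi]\in\T(cC)=\Omega_1.
\]
This is additive in $\nu$. If $\nu=dL-Ld$, then $j\nu\pi=dK+Kd$ with $K=jL\pi$, and moves (E7) erase the braid. So $\partial$ is defined on $H^{-1}\End(C)$.

\begin{proposition}
The kernel of $\Omega_1\to\T(C)$ is the image of $\partial$.
\end{proposition}

\begin{proof}
Place a second copy of $C$ between the two halves of $cC$. View $j$ as a map from this copy and $\nu\pi$ as a map to it. Both are triangular, and $\pi j=0$. So $1_C\oplus\partial\nu$ is the commutator of $e(j)$ and $e(\nu\pi)$. By Lemma \ref{lem:ops}(1) and (5), these are conjugate to null braids.

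Conversely, let a braid $\delta$ on $E$ represent an element of the kernel. After enlarging $E$, the braid $1_C\oplus\delta$ is a product of null generators. Each generator has an extension along $C\oplus E\subset cC\oplus E$ that is again a null generator. [For $\alpha_\phi$ in \eqref{eq:ab}, extend $\phi$ by zero on $C[1]$. For the others there is nothing to choose.] Let $n$ be the product of these extensions.

Then $n(1_{cC}\oplus\delta)^{-1}$ extends the identity braid. It therefore equals $[1+j\nu\pi]\,e(\nu'\pi)$ for chain maps $\nu:C[1]\to C$ and $\nu':C[1]\to E$. Since $n$ and $e(\nu'\pi)$ are null, $\delta=-\partial\nu$ in $\Omega_1$.
\end{proof}

\section{Computation of cobordism classes in $J^1\R$}\label{sec:R}

Throughout this section, assume that $\rho=0$ or that $R$ is regular. Put $W_1=\Omega_0$. Put $W_2=\Omega_1$ if $\rho\neq1$, and $W_2=\ker\tau\subset\Omega_1$ if $\rho=1$.

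\begin{theorem}\label{thm:W}
For $i=1,2$ there is an exact sequence, natural in $R$,
\[
0\to\coker\big(1+t\mid\K_i^{(\rho)}\big)\to W_i\to\ker\big(1+t\mid\K_{i-1}^{(\rho)}\big)\to0 .
\]
If $R$ is regular, then $\partial=0$ for $\rho\ne1$, and $\partial\nu=U_{\tr\nu}$ for $\rho=1$.
\end{theorem}

For an abelian group $A$, the cokernel and kernel of $1+t$ on $A^{(\rho)}$ are $A$ and $0$ when $\rho=0$. For $\rho>0$ they are those of multiplication by $1-(-1)^\rho$ on $A$. So Theorem \ref{thm:W} gives Theorem \ref{thm:tangle}(2).

The proof is at the end of the section. Its main point is that, after stabilization, $\pi_0V(C)$ and $\pi_1V(C)$ do not depend on the differential of $C$.

\subsection{D\'evissage}
Let $s\E$ be Waldhausen's simplicial set. Its $n$-simplices are the chains of admissible monomorphisms $0=C_0\subset\dots\subset C_n$, with choices of subquotients. It is connected, and $\pi_{i+1}|s\E|=K_i(\E)$ \cite[\S\S1.4, 1.9]{Wa}.

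\begin{lemma}\label{lem:dev}
The inclusion $s\E_0\subset s\E$ is a weak equivalence. Hence a cocycle on $s\E$ that vanishes on $s\E_0$ is the coboundary of a cochain that vanishes on $s\E_0$.
\end{lemma}

\begin{proof}
Forgetting $d$ is an exact retraction $\E\to\E_0$. If $\rho=0$, the subcomplexes $C^{\geq i}$ filter the identity functor by exact functors, and the associated graded functor is this retraction. Apply the additivity theorem \cite[\S3]{Qu} in each bounded range of degrees and pass to the limit.

Now let $R$ be regular. On $K_0$ the inclusion is split injective, and flags show that it is onto. Let $\mathcal A$ be the abelian category of all complexes, and $\mathcal L$ the subcategory of those that are projective over $R$. A subscript $0$ means $d=0$.

Every complex is a quotient of an elementary one, so by regularity it has a finite resolution in $\mathcal L$. The resolution theorem \cite[\S4]{Qu} gives $K(\mathcal L)\simeq K(\mathcal A)$, and likewise $K(\mathcal L_0)\simeq K(\mathcal A_0)$. The filtration $dC\subset C$ and the d\'evissage theorem \cite[\S5]{Qu} give $K(\mathcal A_0)\simeq K(\mathcal A)$.

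An extension closed subcategory has the same $K_i$ for $i>0$ if every object is a summand of one of its objects \cite[IV.6.4.1]{We}. This applies to $\E_0\subset\mathcal L_0$. It remains to show that every $L\in\mathcal L$ is a summand of an object of $\E$; compare \cite{St}.

Choose $Y\in\mathcal L_0$ and a chain map $Y\to L$ that is onto in cohomology, and bijective in cohomology if $H^*(L)$ is projective. Its cone is acyclic or has cohomology of smaller projective dimension. An acyclic object of $\mathcal L$ is contractible, since its module of cycles is its own syzygy and hence projective. By induction, $L$ lies in the thick subcategory of the homotopy category generated by $\E_0$.

Since $\E$ is closed under shifts and cones, $L$ is a homotopy retract of some $C\in\E$. It is then a retract of $C\oplus cL$, and $cL$ is a summand of an elementary complex.
\end{proof}

\subsection{Stable paths}
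Fix two families of auxiliary based complexes. The first contains infinitely many copies of every based complex, and the second infinitely many copies of every based complex of rank one. The letters $X$ and $Y$ denote finite sums from the first and second family.

A {\bf stable path} from a flag $F$ of $C$ to a flag $F'$ is a braid
\[
(C,F)\oplus X\oplus Y\to(C,F')\oplus X\oplus Y
\]
whose continuation map has the form $1\oplus1\oplus h$. We identify stable paths under enlargement of $X$ and $Y$, so that they form a groupoid. If $d=0$, any two flags are joined by a stable path with $X=0$. [After reordering, $F'=gF$, and $g^{-1}\oplus g$ is a product of block elementary matrices.]

Given $A\to C\to D$ exact, a stable path $p$ of $A$ gives a stable path $p*F_D$ of $C$: group the auxiliary summands with $A$ and use $*$. Similarly a stable path $q$ of $D$ gives $F_A*q$. These operations are associative and respect composition. They commute with each other when $p$ and $q$ use disjoint auxiliary summands.

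\begin{proposition}\label{prop:pi0}
Any two flags of $C$ are joined by a stable path. If $g$ is a chain isomorphism of based complexes with $|g|=0$, then $g\oplus1_E$ is the continuation map of a braid for some $E$.
\end{proposition}

\begin{proof}
Consider triples $(C,F,F')$, up to isomorphism and up to moving each flag along paths. They form a commutative monoid. Divide by the submonoid of triples that admit a stable path, and write $[F,F']$ for the class of a triple.

If $[F,F']=0$, then a stable path from $F$ to $F'$ exists. [There are stable paths $F\oplus z\to F'\oplus z'$ and $z\to z'$ for some $(Z,z,z')$. Compose the first with the inverse of the second, and absorb $Z$ into $X$.]

Lemma \ref{lem:ops}(4) gives $[F,F']+[F',F'']=[F,F'']$, so the quotient is a group. It also gives
\[
[F_A*F_D,\,F_A'*F_D']=[F_A,F_A']+[F_D,F_D'],
\]
because $F_A'*F_A*F_D*F_D'$ and $F_A*F_A'*F_D'*F_D$ are joined by a path in $V(A\oplus C\oplus D)$.

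Choose a flag $F_C$ for every $C$. The function $c(A\to C\to D)=[F_A*F_D,F_C]$ is then a $2$-cocycle on $s\E$ that vanishes on $s\E_0$. By Lemma \ref{lem:dev} it equals $a(C)-a(A)-a(D)$, with $a=0$ on $\E_0$. A complex of rank one has only one flag. Induction on the rank therefore gives $[F,F_C]=a(C)$ for every flag $F$. Hence $[F,F']=0$.

For the second claim, a stable path gives a braid with continuation map $g\oplus1_X\oplus h$. By Lemma \ref{lem:st} we have $|h|=0$, and after enlarging $Y$ a braid on $Y$ cancels $h$. Extend the result along $X\oplus Y\subset c(X\oplus Y)$, and apply Lemma \ref{lem:ops}(5).
\end{proof}

\subsection{Closed paths}
A {\bf closed path} on $C$ is an automorphism in $\B$ with identity continuation map. Call closed paths $\gamma$ on $C$ and $\gamma'$ on $C'$ equivalent if $\gamma\oplus1\oplus1=1\oplus\gamma'\oplus1$ on some $C\oplus C'\oplus X$.

Lemma \ref{lem:ops}(3), with $D=0$, gives $\gamma\oplus1=1\oplus\gamma$. It follows that this is an equivalence relation and that conjugate closed paths are equivalent. It also follows that $\gamma\oplus\gamma'$ is equivalent to $\gamma\gamma'$ when $C=C'$. So the classes form an abelian group $\Pi$. Extending $\gamma\oplus1=1\oplus\gamma$ along $A\oplus A\subset C\oplus A$ shows that $\gamma*F_D$ is equivalent to $\gamma$. The same holds for $F_A*\gamma$.

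Using $C\subset cC$ and $X\subset cX$, we may take all complexes in this definition to be elementary. Thus $\Pi$ is the subgroup of closed paths in
\[
\Gamma=\varinjlim_E\operatorname{Aut}_\B(E).
\]

\begin{proposition}\label{prop:pi1}
The map $\st:\Pi\to\K_2^{(\rho)}$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\Pi_0$ be the subgroup represented on objects of $\E_0$. By Lemma \ref{lem:st}, $\st$ maps $\Pi_0$ isomorphically onto $\K_2^{(\rho)}$. We must show that $\Theta=\Pi/\Pi_0$ is zero.

\smallskip
{\bf Step 1.} We assign a class $\theta(\ell)\in\Theta$ to each stable path $\ell$ from a flag to itself.

If $\ell$ has continuation map $1\oplus1\oplus h$, then $|h|=0$. After enlarging $Y$, there is a braid $\delta$ on $Y$ with continuation map $h$. Let $\theta(\ell)$ be the class of $\ell\delta^{-1}$. It does not depend on $\delta$. It is additive in $\ell$, because conjugate closed paths are equivalent.

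Moreover, $\theta(p\ell p^{-1})=\theta(\ell)$ for any stable path $p$. It suffices to check this for $\ell=\delta$. Write $\delta=s\delta's^{-1}$, where $s$ permutes summands of $Y$ and $\delta'$ uses no summand used by $p$. By additivity, $\theta(p\delta p^{-1})=\theta(p\delta'p^{-1})=\theta(\delta')=0$.

We can now define a groupoid $\overline V(C)$ whose objects are the flags. A morphism is a pair $(p,a)$ of a stable path and an element $a\in\Theta$, modulo $(p\ell,a)=(p,a+\theta(\ell))$. Each automorphism group is canonically $\Theta$. By Proposition \ref{prop:pi0} the groupoid is connected.

If $C\in\E_0$, all pairs $(p,0)$ with $X=0$ and given endpoints define the same morphism, which we call {\it preferred}. Within $\E_0$, preferred morphisms are closed under composition and under $*$, and they include the edges.

\smallskip
{\bf Step 2.} Concatenation gives associative functors $\overline V(A)\times\overline V(D)\to\overline V(C)$, which add the elements of $\Theta$.

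The operations $p*F_D$ and $F_A*q$ preserve $\theta$, by the properties of $\Pi$. To see that they commute, it is enough to show that $p$ may be moved to new auxiliary summands.

Let $p$ use $Z=X\oplus Y$ and act on it by $k=1\oplus h$. Let $p'$ be its copy on a new summand $Z'$. By Lemma \ref{lem:ops}(2), $p'=wpw^{-1}$, with $w$ formed on $Z\oplus Z'$. By Lemma \ref{lem:ops}(1),
\[
p'p^{-1}=w\cdot\big(e_{12}(-k)\,e_{21}(k^{-1})\,e_{12}(-k)\big)^{-1}.
\]
The parts on $X\oplus X'$ cancel. What remains is a braid on $Y\oplus Y'$, so $\theta(p'p^{-1})=0$.

\smallskip
{\bf Step 3.} We make coherent choices.

Choose flags $F_C$. For each $2$-simplex $A\to C\to D$ choose a morphism $m:F_A*F_D\to F_C$ in $\overline V(C)$, preferred on $s\E_0$. For a $3$-simplex, define $c\in\Theta$ as the difference
\[
c=m_{023}\circ(m_{012}*1)-m_{013}\circ(1*m_{123}).
\]
A $4$-simplex has four successive quotients, and these have five bracketings. By Step 2, each bracketing gives a well defined composite of the $m$'s. Comparing the five composites gives
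\[
c_{0123}+c_{0134}+c_{1234}=c_{0234}+c_{0124}.
\]
So $c$ is a $3$-cocycle, and it vanishes on $s\E_0$. Changing $m$ by a $2$-cochain changes $c$ by its coboundary, up to sign. By Lemma \ref{lem:dev} we can arrange $c=0$ while keeping the preferred choices.

\smallskip
{\bf Step 4.} All closed paths vanish in $\Theta$.

Fix $C$ and a model for each of its subquotients. A flag $F$ is a simplex of $s\E$ whose successive quotients have rank one. Composing the $m$'s gives a morphism $m_F:F\to F_C$. Since $c=0$, it does not depend on the bracketing.

Let $\eta:F\to F'$ be an edge of type $k$. Choose a bracketing that first joins positions $k$ and $k+1$. The subquotient $F_{k+1}/F_{k-1}$ lies in $\E_0$, so $\eta$ and the first steps of $m_F$ and $m_{F'}$ all come from preferred morphisms. The later steps agree. Hence $m_{F'}\circ\eta=m_F$. It follows that every closed edge path is the identity in $\overline V(C)$, and so $\Theta=0$.
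\end{proof}

\subsection{The groups $\Omega_0$ and $\Omega_1$}

\begin{proof}[Proof of Theorem \ref{thm:W}]
{\bf Step 1.} The quotient of $W_2$.

By Proposition \ref{prop:main}, $\Omega_1=\Gamma/N$, where $N$ consists of the null braids. Write $E=dQ\oplus Q$, with $Q$ spanned by the generators $q$. An automorphism of $E$ has the form $q\mapsto aq+d(bq)$, where $a$ is a graded automorphism of $Q$ and $b$ has degree $-1$. We denote it by $a+\epsilon b$. Its class in $\K_1^{(\rho)}$ is $(1+t)|a|$.

Send a braid to $|a|$, and for $\rho=1$ also to $\tau=\tr(a^{-1}b)$. By Lemma \ref{lem:st} and Proposition \ref{prop:pi0}, the values of $|a|$ fill exactly $\ker(1+t)$. We claim that the joint kernel is $N\Pi$.

It certainly contains $N\Pi$. Conversely, if $|a|=0$, null braids reduce $a$ to $1$. The maps $1+\epsilon b$ multiply by adding the $b$'s, and off-diagonal entries of $b$ come from null generators. Diagonal entries occur only for $\rho=1$. Conjugating $1+\epsilon rE_{2,1}$ by $1+E_{1,2}$ produces the diagonal part $r(E_{1,1}-E_{2,2})$. So every $b$ of trace zero comes from a null braid. This proves the claim.

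\smallskip
{\bf Step 2.} We show that $\st(N\cap\Pi)=(1+t)\K_2^{(\rho)}$. With Proposition \ref{prop:pi1}, this gives the sequence for $W_2$.

Write $n\in N\cap\Pi$ as a word in the generators $e_{ij}(a)$, $e_{ij}(\epsilon b)$ and $[u]$. Let $n_0$ be the word obtained by deleting the letters $e_{ij}(\epsilon b)$. Under $\st$, these letters lie in the subgroup generated by the $x_{dq,q'}(r)$. That subgroup injects into the matrix group and is normalized by the other letters. The matrix of $n_0$ is the block diagonal part of the matrix of $n$, so it is the identity. It follows that $\st(n)=\st(n_0)$.

Each letter of $n_0$ acts in the same way on $Q$ and on $dQ$, and the two actions commute in $\widetilde G^{(\rho)}$. Therefore $\st(n_0)=(1+t)\kappa$, where $\kappa\in\K_2^{(\rho)}$ is the value of the word on $Q$. Every $\kappa$ occurs.

\smallskip
{\bf Step 3.} The group $W_1$.

For contractible based $P$, the module $P/dP$ is projective, and its class in $\K_0^{(\rho)}$ is killed by $1+t$. By Proposition \ref{prop:main}, this class defines a homomorphism on $\Omega_0$.

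To see that it is onto the kernel, let $P=dQ\oplus Q$ with $Q$ graded projective and $(1+t)[Q]=0$. After adding free modules to $Q$, the complex $Y$ obtained from $P$ by forgetting $d$ lies in $\E_0$. In $P\oplus Y$, take the sum of $dQ\subset P$ and $Q\subset Y$. This subcomplex and its quotient both lie in $\E_0$. So $P\oplus Y$ has a flag, and so does $P\oplus cY$. The latter is contractible and has class $[Q]$.

If the class of $P$ is zero, there is a chain isomorphism $g:P\oplus E\to E'$. By Lemma \ref{lem:st} and Step 1, the image of $|g|$ in $\coker(1+t)$ depends only on $[P]\in\Omega_0$. Cones of invertible matrices realize all values. If the image is zero, we compose $g$ with an automorphism of a larger $E'$ to get $|g|=0$. Then $[P]=0$ by Proposition \ref{prop:pi0}.

\smallskip
{\bf Step 4.} The map $\partial$.

Let $R$ be regular. Then $R$ is reduced, and $R[x]$ is regular with the same units and the same $K$-groups \cite[\S6]{Qu}. By the exact sequence, $W_2(R[x])=W_2(R)$. So evaluations at $x=0$ and at $x=1$ agree on $W_2(R[x])$. Applied to $\partial(x\nu)$, this shows that the $W_2$-component of $\partial\nu$ vanishes.

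For $\rho=1$, the basis of $C[1]$ is an $R[\epsilon]$-basis of $cC$. In it, $1+j\nu\pi$ has matrix $1+d\nu+\epsilon\nu$. Since $d\nu=-\nu d$, both $d\nu$ and $d\nu^2$ have square zero. Hence $\tau(\partial\nu)=\tr\nu-\tr(d\nu^2)=\tr\nu$.
\end{proof}

\section{Computation of cobordism classes in $J^1S^1$}\label{sec:S1}

\begin{theorem}\label{thm:S1}
Let $R$ and $\rho$ be arbitrary. Let $C$ be a based complex, let $f\in G(C)$, and let $Z$ be the centralizer of $f$. The equivalence class of $(C,f)$ occurs as a monodromy pair if and only if $\omega(f)=0$. In that case the cobordism classes with this monodromy pair are in bijection with
\[
\Sp\ \times\ \Omega_0/\omega(Z)\ \times\ \Omega_1/J .
\]
Here $J$ consists of the elements whose image in $\T(C)$ is a commutator $[\tilde z,\tilde f]$, where $\tilde f$ lifts $f$ and $\tilde z$ lifts some $z\in Z\cap\ker\omega$. In particular, $J$ contains the image of $\partial$.
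\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{prop:omega}. By Proposition \ref{prop:spin}, it remains to count conjugacy classes of loops in $\T$.

Given a loop at $C'$ with the prescribed monodromy, choose a homotopy equivalence $k:C\to C'$ that intertwines the monodromies. The class of $\omega(k)$ modulo $\omega(Z)$ is a conjugacy invariant. Stacking with constant contractible complexes defines an action of $\Omega_0$ on conjugacy classes, and it translates this invariant. So all values occur, and all fibers are in bijection.

In the fiber over zero we can choose $k$ with $\omega(k)=0$. The loop is then conjugate to a lift of $f$ in $\T(C)$. By Theorem \ref{thm:tangle}(1), these lifts form a torsor under $\Omega_1/\operatorname{im}\partial$. Two of them are conjugate exactly when they differ by some $[\tilde z,\tilde f]$. These commutators are central, so they form a subgroup.
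\end{proof}

For $C=0$ the classes form the set $\Sp\times\Omega_0\times\Omega_1$. Together with Theorem \ref{thm:tangle}(2), this gives the necessity statement in the introduction.

\begin{proof}[Proof of Theorems \ref{thm:field} and \ref{thm:ring}]
Let $R$ be as in Theorem \ref{thm:ring}. By Theorem \ref{thm:W}, $\Omega_0=0$, and $\Omega_1=0$ if $\rho\neq1$. So Theorem \ref{thm:S1} gives part (1).

Let $\rho=1$ and let $R$ be a principal ideal domain. Then $\Omega_1=\{U_b:b\in R\}$. Suppose $H^*(C)$ is not torsion. The cycles form a summand of $C$, so there are a cycle $v$ and a functional $\phi$ with $\phi d=0$ and $\phi(v)=1$. The map $\nu(x)=\phi(x)v$ is a cycle in $\End(C)$ of trace $1$. Hence $\partial$ is onto and $J=\Omega_1$.

If $H^*(C)$ is torsion, then $C$ is contractible over the fraction field, and $\tau$ is defined there. Stacking with $U_b$ adds $b$ to $\tau$. So $J=0$, and $\tau$ maps the classes with given monodromy pair and spin number bijectively onto a coset of $R$. This proves part (2).

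A field satisfies the hypotheses, since its $K_2$ is generated by symbols \cite[\S9]{Mi}. Over a field, $C$ is homotopy equivalent to its cohomology and $G(C)=GL(\mathbf n,\F)$. Theorem \ref{thm:field} follows.
\end{proof}

\section{Immersed fillings and examples}\label{sec:app}

The next result is \cite[Conjecture 1.3]{PR2}.

\begin{corollary}
Let $\epsilon_1$ be the ungraded $\F_2$-augmentation of the standard Legendrian unknot $U$ that sends the Reeb chord to $1$. No conical Legendrian filling of $U$ with an ungraded augmentation induces $\epsilon_1$.
\end{corollary}

\begin{proof}
Over $\F_2$, MCFs and augmentations in $J^1\R$ have the same cobordism classes \cite[Theorem 3.5]{PR}. By Proposition \ref{prop:tau} there are at least two classes for $\rho=1$. Every class contains $\emptyset$ or $(U,\epsilon_1)$ \cite[Theorem 1.5]{PR2}, so these two are not cobordant. A filling that induces $\epsilon_1$ would make them cobordant \cite[Lemma 3.6]{PR}.
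\end{proof}

\begin{example}
Let $R=\Z$ and $\rho=1$, and let $C$ have rank two with $d=mE_{1,2}$, $m\geq2$. Consider two parallel circles joined by one handleslide with coefficient $b$. The monodromy $1+bE_{1,2}$ acts trivially on $H^*(C)=\Z/m$, and its homotopy class depends only on $b$ modulo $m$. Yet $\tau=b/m$, so these augmented links are pairwise non-cobordant. Since $G(C)$ is finite and $\tau$ takes non-integral values, the central extension $\Z\to\T(C)\to G(C)$ does not split.
\end{example}

\begin{example}\label{ex:Z4}
Let $R=\Z/4$ and $\rho=1$. The ring is local, so $\K_0=\K_1=\K_2=0$. Nevertheless $\Omega_0\neq0$. To see this, let $C$ have rank two with $d=2E_{1,2}$. We show that the chain automorphism $g=1+2E_{2,1}$ has $\omega(g)\neq0$.

For a based complex $M$, let $\lambda(M)\in St(R)$ be the upper triangular lift of $1+d$. Under the action of $GL(R)$ on $St(R)$, the continuation map of a braid $M\to M'$ carries $\lambda(M)$ to $\lambda(M')$. [For a crossing or a triangular map, the image is again an upper triangular lift.]

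Suppose $\omega(g)=0$. As in the proof of Proposition \ref{prop:kernel}, some braid on $C\oplus E$ then has continuation map $g\oplus h$. Write $h=a(1+\epsilon b)$. The factor $a$ comes stably from a braid because $\K_1=0$, and the other factor is triangular. So we may assume $h=1$. Then $x_{21}(2)$ commutes with $x_{12}(2)$ in $St(R)$. But their commutator is the Dennis--Stein symbol $\langle2,2\rangle$, which generates $K_2(\Z/4)\cong\Z/2$ \cite[III.5]{We}. This is a contradiction.
\end{example}

\end{document}
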